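\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\der}{\mathrm{d}}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Rotation means and the first Robin eigenvalue]{
Rotation means and the isoperimetric inequality for the first Robin
eigenvalue with negative boundary parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Antunes, Freitas and
Krej\v{c}i\v{r}\'{\i}k that, among bounded planar $C^2$ domains of given
perimeter, the disk has the largest first Robin eigenvalue when the
boundary parameter is negative. The proof consists in applying the first
and second derivative tests to one function of finitely many points of
the domain. It needs no parallel sets or coarea formula, and it treats
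domains with and without holes in the same way.

\bigskip
\begin{itemize}
\item[\textbf{Keywords:}]
Robin Laplacian, isoperimetric inequality, maximum principle,
rotation means
\item[\textbf{MSC (2020):}]
35P15, 35B50, 52A40
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

The Rayleigh--Faber--Krahn inequality says that no fixed membrane has a
lower fundamental tone than the circular one of the same area.
Bossel~\cite{Bossel} and Daners~\cite{Daners} extended it to the lowest
eigenvalue $\lambda_1^\alpha(\Omega)$ of the Robin problem
\begin{equation}\label{robin}
  \left\{
  \begin{aligned}
    -\Delta u &= \lambda u &\quad& \text{in } \Omega \,,\\
    \frac{\partial u}{\partial\nu}+\alpha u &= 0
    && \text{on } \partial\Omega \,,
  \end{aligned}
  \right.
\end{equation}
with $\alpha>0$. Here $\Omega$ is a bounded domain (a connected open set)
and $\nu$ is the exterior unit normal. For $\alpha<0$ the eigenvalue is
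negative and one looks for a maximiser instead. Bareket~\cite{Bareket}
proposed the disk as the maximiser for given area, but Freitas and
Krej\v{c}i\v{r}\'{\i}k~\cite{FK} found that annuli do better when
$|\alpha|$ is large.

No such exception occurs if the perimeter is prescribed. This is the
result of Antunes, Freitas and Krej\v{c}i\v{r}\'{\i}k for which we give a
new proof.

\begin{Theorem}[{\cite[Thm.~2]{AFK}}]\label{Thm.main}
If $\Omega\subset\Real^2$ is a bounded domain of class~$C^2$ and $B$ is a
disk with $|\partial B|=|\partial\Omega|$, then
\[
  \lambda_1^\alpha(\Omega) \leq \lambda_1^\alpha(B)
  \qquad \text{for every } \alpha\leq 0 \,.
\]
\end{Theorem}
\noindent
The original proof has three stages. First, $\Omega$ is compared with a
Neumann--Robin annulus by a theorem of~\cite{FK}. That theorem rests on
the parallel coordinates of Payne and Weinberger~\cite{PW}, and so on
Sz.-Nagy's bound~\cite{Nagy} for the length of the possibly singular
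inner parallel curves of a non-convex domain. Second, the annulus is
compared with a disk. Third, holes are accounted for by the monotonicity
of the eigenvalue of a disk in its radius.

Bucur, Ferone, Nitsch and Trombetti~\cite{BFNT} proved the analogous
inequality for convex sets in all dimensions. Very recently,
Zhao~\cite{Zhao} and Bucur \emph{et al.}~\cite{BDF} obtained it for all
Lipschitz sets, in a quantitative form, by passing to an enclosure of
least perimeter. These proofs also use a test function of the distance to
a boundary. Even in the plane, where the enclosure is the convex hull,
the argument of~\cite{Zhao,BDF} needs a bound for inner parallel sets,
the coarea formula, and a further estimate transferring the boundary term
from the enclosure to~$\Omega$.

We work instead with the eigenfunction of~$\Omega$ itself and argue
pointwise. The Minkowski average of many rotated copies of~$\Omega$ fits
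into a disk barely larger than~$B$ (Lemma~\ref{Lem.mean}). We compare the
logarithms of the two eigenfunctions through this average and minimise
the difference. The boundary condition forces the minimum into the
interior, where the derivative tests give the inequality
(Proposition~\ref{Prop.max}). The only outside results used are the
standard existence, regularity and positivity of the first eigenfunction,
which are recalled in Section~\ref{Sec.log}.

The ingredients come from other problems. Maximum principles involving
several points were used by Korevaar~\cite{Korevaar} to prove convexity
of solutions (see also~\cite{ALL}), and Colesanti~\cite{Colesanti} used
infimal convolutions of logarithms of eigenfunctions in the Dirichlet
Brunn--Minkowski inequality. The closest work in method is that of
Salani~\cite{Salani}, who combines such convolutions with Hadwiger's
rotation means \cite[Sec.~3.3]{Schneider} to compare Dirichlet problems
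in a convex set and in the ball of equal mean width. Our exclusion of
boundary minima is the device from Cabr\'e's proof of the classical
isoperimetric inequality~\cite{Cabre}; a similar step appears
in~\cite{BF} for a mixed Dirichlet--Neumann eigenvalue. What we add is
the observation that for $\alpha<0$ these ideas combine into a single
finite-dimensional minimisation, with no convexity required of the domain
or of the eigenfunction.

\section{The first eigenfunction and its logarithm}\label{Sec.log}

Both eigenvalues in Theorem~\ref{Thm.main} vanish if $\alpha=0$. From now
on, $\alpha<0$ and $\Omega\subset\Real^2$ is a bounded domain of
class~$C^2$.

\subsection{General domains}
We have
\begin{equation}\label{Rayleigh}
  \lambda_1^\alpha(\Omega)
  = \min_{0\neq u\in W^{1,2}(\Omega)}
  \frac{\int_\Omega|\nabla u|^2+\alpha\int_{\partial\Omega}u^2}
       {\int_\Omega u^2} \,,
\end{equation}
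and the choice $u=1$ shows that $\lambda_1^\alpha(\Omega)<0$. Let $u$ be
a minimiser. Replacing it by~$|u|$, we may take $u\geq0$.

It is classical that $u\in C^\infty(\Omega)\cap C^1(\overline\Omega)$ and
that $u>0$ on~$\overline\Omega$. We recall why this holds up to the
boundary. If $2\leq p<\infty$, $f\in L^p(\Omega)$ and
$g\in W^{1,p}(\Omega)$, then the weak solution of $-\Delta w+w=f$ with
$\partial w/\partial\nu=g$ belongs to $W^{2,p}(\Omega)$
\cite[Sec.~2.4.2]{Grisvard}. Applied to~$u$ with $p=2$, this gives
$u\in W^{2,2}(\Omega)\subset W^{1,4}(\Omega)$. Applied again with $p=4$,
it gives $u\in W^{2,4}(\Omega)\subset C^1(\overline\Omega)$. The strong
maximum principle excludes interior zeros, and at a boundary zero Hopf's
lemma \cite[Sec.~3.2]{GT} would give $\partial u/\partial\nu<0$, contrary
to~\eqref{robin}.

Thus $v:=\log u$ lies in $C^\infty(\Omega)\cap C^1(\overline\Omega)$,
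and~\eqref{robin} becomes
\begin{equation}\label{log}
  \Delta v+|\nabla v|^2=-\lambda_1^\alpha(\Omega)
  \quad\text{in }\Omega \,,
  \qquad
  \frac{\partial v}{\partial\nu}=|\alpha|
  \quad\text{on }\partial\Omega \,.
\end{equation}

\subsection{A gradient bound for disks}
Let $B$ be the disk of radius~$R$ centred at the origin, and write
$\lambda_1^\alpha(B)=-k^2$ with $k>0$. Averaging a positive first
eigenfunction over rotations, we get a radial one. Up to a constant
factor it is the modified Bessel function $\phi(x):=I_0(k|x|)$, which is
smooth and positive and solves $\Delta\phi=k^2\phi$ in the whole plane.

\begin{Lemma}\label{Lem.disk}
The function $V:=\log\phi$ satisfies
\[
  \Delta V+|\nabla V|^2=-\lambda_1^\alpha(B)
  \quad\text{in }\Real^2 \,,
  \qquad
  |\nabla V|\leq|\alpha|
  \quad\text{in }\overline B \,.
\]
\end{Lemma}
\begin{proof}
The equation restates $\Delta\phi=k^2\phi$. For a unit vector~$e$, put
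$w:=e\cdot\nabla\phi-|\alpha|\phi$. On~$\partial B$ we have
$\nabla\phi=|\alpha|\phi\,\nu$, so $w\leq0$ there. Since $\Delta w=k^2w$,
the function~$w$ has no positive interior maximum. Hence $w\leq0$
in~$\overline B$ for every~$e$, which is the required bound.
\end{proof}

\section{Fixed perimeter: averaging over rotations}

Given rotations $T_1,\dots,T_m$ about the origin, the corresponding
\emph{rotation mean} of~$\overline\Omega$ is the compact set
\begin{equation}\label{mean}
  K:=\bigg\{\frac1m\sum_{j=1}^m T_jx_j \ : \
  x_1,\dots,x_m\in\overline\Omega\bigg\} \,.
\end{equation}

\subsection{An upper bound from the maximum principle}
The following estimate is the analytic part of the proof.

\begin{Proposition}\label{Prop.max}
If $W\in C^2(\Real^2)$ and $|\nabla W|<|\alpha|$ on~$K$, then
\[
  -\lambda_1^\alpha(\Omega)
  \geq \min_K\big(\Delta W+|\nabla W|^2\big) \,.
\]
\end{Proposition}
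\begin{proof}
Choose $x_1,\dots,x_m\in\overline\Omega$ minimising the continuous
function
\[
  \Phi(x_1,\dots,x_m):=\sum_{j=1}^m v(x_j)-m\,W(z) \,,
  \qquad\text{where}\qquad
  z:=\frac1m\sum_{j=1}^m T_jx_j\in K \,.
\]
The gradient of~$\Phi$ in the variable~$x_j$ is
$\nabla v(x_j)-T_j^{-1}\nabla W(z)$. If $x_j$ were on~$\partial\Omega$,
then by~\eqref{log} the outward normal component of this vector would be
at least $|\alpha|-|\nabla W(z)|>0$, and moving~$x_j$ along the inward
normal would decrease~$\Phi$. So every~$x_j$ lies in~$\Omega$, the
gradients vanish, and
\begin{equation}\label{first}
  |\nabla v(x_j)|=|\nabla W(z)| \,, \qquad j=1,\dots,m \,.
\end{equation}

Now move all the points at once, replacing $x_j$ by $x_j+T_j^{-1}\xi$
with $\xi\in\Real^2$ small. This replaces $z$ by $z+\xi$, so
\[
  \xi\mapsto\sum_{j=1}^m v(x_j+T_j^{-1}\xi)-m\,W(z+\xi)
\]
has a local minimum at $\xi=0$. Its Laplacian there is non-negative. As
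the Laplacian commutes with rotations, this means that
\begin{equation}\label{second}
  \frac1m\sum_{j=1}^m\Delta v(x_j)\geq\Delta W(z) \,.
\end{equation}
By~\eqref{log}, \eqref{first} and~\eqref{second},
\[
  -\lambda_1^\alpha(\Omega)
  =\frac1m\sum_{j=1}^m\big(\Delta v(x_j)+|\nabla v(x_j)|^2\big)
  \geq\Delta W(z)+|\nabla W(z)|^2 \,.
  \qedhere
\]
\end{proof}

\subsection{The size of a rotation mean}
The perimeter enters through a discrete version of the usual proof of
Cauchy's formula for the mean width. For an integer $n\geq1$, put
\[
  t_n:=\frac{2n}{\pi}\,\sin\frac{\pi}{2n} \,,
\]
so that $0<t_n<1$ and $t_n\to1$ as $n\to\infty$.

\begin{Lemma}\label{Lem.mean}
Let $|\partial\Omega|=2\pi R$, let $m=2n$, and let $T_j$ be the rotation
by the angle $\pi j/n$. Then $|z|\leq R/t_n$ for every $z\in K$.
\end{Lemma}
\begin{proof}
Let $\Gamma$ be the outer boundary curve of~$\Omega$, with arc length~$s$
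and unit tangent~$\tau$. A linear function attains its maximum and
minimum over~$\overline\Omega$ on~$\Gamma$, and $\Gamma$ consists of two
arcs joining these extreme points. Therefore
\begin{equation}\label{twice}
  a\cdot(x-y)\leq\frac12\int_\Gamma|a\cdot\tau|\,\der s
  \qquad\text{for all } x,y\in\overline\Omega \,,\ a\in\Real^2 \,.
\end{equation}
Let $z=\frac1{2n}\sum_{j=1}^{2n}T_jx_j\in K$, let $e$ be a unit vector,
and let $\theta(s)$ be the angle from~$e$ to~$\tau(s)$. Using
$T_{j+n}=-T_j$ and then~\eqref{twice} with $a=T_j^{-1}e$, we get
\[
  e\cdot z
  =\frac1{2n}\sum_{j=1}^n e\cdot T_j(x_j-x_{j+n})
  \leq\frac1{4n}\int_\Gamma\,
  \sum_{j=1}^n\Big|\cos\Big(\theta(s)+\frac{\pi j}{n}\Big)\Big|
  \,\der s \,.
\]
The last sum has period $\pi/n$ in~$\theta$. To bound it, we may thus
assume that all $n$~angles lie in $[-\pi/2,\pi/2]$. The cosines are then
non-negative, and their sum is at most
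\[
  \bigg|\sum_{j=1}^n \exp(i\pi j/n)\bigg|
  =\frac{1}{\sin\frac{\pi}{2n}}
  =\frac{2n}{\pi t_n} \,.
\]
Hence $e\cdot z\leq|\Gamma|/(2\pi t_n)\leq R/t_n$ for every unit
vector~$e$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm.main}}
Let $R:=|\partial\Omega|/(2\pi)$ be the radius of~$B$. Take $V$ from
Lemma~\ref{Lem.disk} and $K$ from Lemma~\ref{Lem.mean}, and set
$W(z):=V(t_nz)$. For $z\in K$ we have $t_nz\in\overline B$, whence
\[
  |\nabla W(z)|\leq t_n|\alpha|<|\alpha|
  \qquad\text{and}\qquad
  \Delta W(z)+|\nabla W(z)|^2=-t_n^2\,\lambda_1^\alpha(B) \,.
\]
Proposition~\ref{Prop.max} gives
$\lambda_1^\alpha(\Omega)\leq t_n^2\,\lambda_1^\alpha(B)$, and the
theorem follows on letting $n\to\infty$.
\hfill\qed

\subsection{Comments on Theorem~\ref{Thm.main}}

\subsubsection{Only the perimeter of the convex hull matters}
Inequality~\eqref{twice} remains true, for the same reason, when $\Gamma$
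is the boundary of the convex hull of~$\Omega$ (with $\tau$ defined
almost everywhere). The proof therefore also gives
$\lambda_1^\alpha(\Omega)\leq\lambda_1^\alpha(B)$ for the disk~$B$ whose
perimeter is that of the convex hull. A related refinement can be found
in \cite[Rem.~1.1]{BDF}.

\subsubsection{The case of one point is classical}
For $m=1$, Proposition~\ref{Prop.max} is a pointwise bound of the type
introduced by Barta~\cite{Barta}. With $W(z)=V(tz)$ and $t\uparrow1$, it
gives the inequality $\lambda_1^\alpha(\Omega)\leq\lambda_1^\alpha(B)$
for $\Omega\subset B$, which is due to Giorgi and Smits~\cite{GS}. In
general $\Omega$ does not fit into the disk of equal perimeter. Using
several points allows us to ask only that a rotation mean of~$\Omega$
should nearly fit.

\subsubsection{The link with the perimeter is two-dimensional}
The proof of Proposition~\ref{Prop.max} does not depend on the dimension.
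However, rotation means preserve the mean width, which for convex bodies
is proportional to the boundary measure only in the plane. The argument
therefore does not replace~\cite{Zhao,BDF} for prescribed surface area in
higher dimensions.

\end{document}
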